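\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Jacobi structures and the failure of Borel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which formal solutions of the Jacobi identity are Taylor series of smooth solutions. We write down a formal Poisson structure on $\R^{11}$ that is not the Taylor series of any smooth Poisson structure, or even of any smooth Jacobi structure. It yields a three-dimensional Lie algebra of formal vector fields with no smooth realization, which answers a question of Cerveau and Garba Belko. In higher dimension, we show that a finite jet can already be unrealizable, so that Artin approximation also fails for Poisson structures.
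\end{abstract}

\maketitle

\section{Introduction}
A \emph{smooth realization} of a formal power series is a germ of $C^\infty$ function having it as Taylor series. By Borel's theorem, one always exists. If a collection of series satisfies some equations, one may ask for realizations that satisfy the same equations. For analytic equations that involve no derivatives, such realizations exist by a theorem of Tougeron \cite{tougeron}, and Artin's theorem \cite{artin} provides analytic solutions with any prescribed finite jet of the formal one.

Cerveau and Garba Belko \cite[Introduction, problem (2)]{cgb} posed the problem for the commutation relations of a Lie algebra: is every finite-dimensional Lie algebra of formal vector fields the isomorphic image, under Taylor expansion, of a Lie algebra of smooth germs? The same question arises for Poisson structures, and more generally for the Jacobi structures of Lichnerowicz \cite{lich}. An action of $\mathfrak{g}$ on $M$ determines a Poisson structure on $M\times\mathfrak{g}^*$, so the three questions concern the surjectivity of the vertical arrows in the following diagram:
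\begin{equation}\label{diag}
\xymatrix@C=1.5em{
\fbox{Smooth actions} \ar[r] \ar[d] & \fbox{Smooth Poisson} \ar[r] \ar[d] & \fbox{Smooth Jacobi} \ar[d] \\
\fbox{Formal actions} \ar[r] & \fbox{Formal Poisson} \ar[r] & \fbox{Formal Jacobi}}
\end{equation}
The earlier results that we know of are all positive:
\begin{itemize}
\item Realizations exist for semisimple Lie algebras of formal vector fields vanishing at the origin, for finite-dimensional Lie algebras on the line, and for several classes in the plane \cite{cgb}.
\item A formal Poisson structure along a symplectic leaf has a realization if certain cohomology groups vanish. This is due to M\u{a}rcu\c{t} \cite[\S5.4.2]{marcut:thesis}, and is proved by formal linearization.
\end{itemize}

In this paper we show that none of the vertical arrows in \eqref{diag} is surjective. Given $f\in\C[[z]]$, consider on $\C^5\times\R$, with coordinates $(z,h,u,v,w)$ and $t$, the vector fields
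\begin{equation}\label{eqn:xf}
\begin{split}
X_f &= u^2\pd_z+\bigl(v^{10}+v^7w^2+z\,v^4w^4+f(z)\,vw^6\bigr)\pd_u,\\
\varepsilon &= 40h\pd_h+20u\pd_u+6v\pd_v+9w\pd_w,
\end{split}
\end{equation}
and the formal Poisson structure
\begin{equation}\label{eqn:pif}
\Pi_f=2\operatorname{Re}\bigl(\pd_h\wedge X_f+(1+i)\,\pd_t\wedge\varepsilon\bigr).
\end{equation}
We prove (Theorem \ref{thm:borel}) that $\Pi_f$ has a smooth realization, as a Poisson structure or as a Jacobi structure, \emph{if and only if $f$ converges}. The negative answer to the question of Cerveau and Garba Belko follows (Corollary \ref{cor:lie}).

Each finite jet of $\Pi_f$ is the jet of a polynomial Poisson structure, obtained by truncating $f$. Our second result (Theorem \ref{thm:jet}) is that even this can fail: there is a finite jet that extends to a formal Poisson structure but to no smooth one. A first-order jet along a submanifold that does not extend to a Poisson structure was found by M\u{a}rcu\c{t} \cite{marcut:formal}, but in that example there is no formal extension either.

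The obstruction is the Cauchy--Riemann equation, for which Borel's theorem is obviously false. The difficulty is that a smooth realization is not required to respect the complex structure, and that a flat perturbation could destroy the singular locus along which $f$ is read off. To prevent this, we adjoin a coordinate $t$ whose Hamiltonian vector field is a weighted Euler vector field. Every realization then splits and inherits an Euler vector field of its own, which leaves room for only a few terms. This resembles a feature of Mehta's description \cite{mehta} of Jacobi manifolds as degree $1$ contact $\N Q$-manifolds. In that setting the Euler vector field has a Hamiltonian, and this Hamiltonian is a coordinate that splits off a line. We use Mehta's encoding of a Jacobi structure as a single function $\Lambda+\theta R$, with brackets computed on the Poissonization. This lets us treat Jacobi realizations at no extra cost.

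The other ingredients are classical. The use of the modular vector field together with Poincar\'e--Dulac normalization is standard in the local theory of Poisson structures; see \cite{dufour-zung}, and \cite{brahic-dufour, stolovitch} for structures with linear parts similar to ours. Euler's equation, which we use in \S\ref{sec:jets}, is the usual example of a differential equation without Artin approximation \cite{rond}.

We do not know whether Borel's theorem holds for Poisson structures in dimensions $3$ to $10$. We also do not address the other two problems in \cite{cgb}, which concern groups of diffeomorphisms and integrable $1$-forms.

\subsection{Conventions}
Smooth objects are germs at the origin. We write $O(r)$ for an object whose Taylor series at the origin has no terms of degree less than $r$, so that $O(\infty)$ means flat. Holomorphic multivector fields are regarded as complex multivector fields on the underlying real manifold.

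Given a manifold $M$, let $\tau$ be the extra coordinate on $\tilde M=M\times\R$, and put $s=e^{-\tau}$ and $\theta=\pd_\tau$. A degree $p$ function on the contact $\N$-manifold $T^*[1]M\times\R[1]$ is a pair $A+\theta B$ of multivector fields on $M$. Symplectization, as in \cite[\S4]{mehta}, turns it into the $p$-vector field
\[
T=s^{p-1}(A+\theta\wedge B)
\]
on $\tilde M$. We call such a $T$ a \emph{Hamiltonian of degree $p$} on $M$. Equivalently, $T$ is a $p$-vector field with $[\theta,T]=(1-p)T$, so Hamiltonians are closed under the Schouten bracket. The coefficients and jets of $T$ are, by definition, those of $A$ and $B$.

A \emph{Jacobi structure} is a Hamiltonian $H=s(\Lambda+\theta\wedge R)$ of degree $2$ with $[H,H]=0$. Poisson structures are those with $R=0$. A Hamiltonian of degree $1$ has the form $E=\underline{E}+g\theta$, where $\underline E$ is a vector field on $M$. The diffeomorphisms $(y,\tau)\mapsto(\Phi(y),\tau+g(y))$ of $\tilde M$ are called \emph{conformal}. They preserve $\theta$, and hence act on Hamiltonians.

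We will use the following consequence of the Leibniz rule. If $B_1\wedge B_2$ commutes with the vector fields $D$ and $D'$, and $g$ is a function with $B_1(g)=0$, then
\begin{equation}\label{eqn:leibniz}
[B_1\wedge B_2,\;g\,D\wedge D']=\pm B_2(g)\,B_1\wedge D\wedge D'.
\end{equation}
The only other fact we need is that the divergence of a Poisson bivector field with respect to a volume form, called its \emph{modular vector field}, preserves the bivector field \cite{weinstein}.

\section{Weighted Poisson structures}\label{sec:weighted}
This section introduces the class of formal structures to which our argument applies. They are invariant under an Euler vector field whose weights have very few resonances. After giving the definition and the main example, we list the Hamiltonians that these resonances allow.

\subsection{Definition}
Let $V=\C\times\C^n$, with coordinates $(z,x_1,\dots,x_n)$, and put $D_j=x_j\pd_{x_j}$. Fix positive real weights $d=(d_1,\dots,d_n)$, and set
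\[
\varepsilon=\sum_j d_jD_j,\qquad \mu=1+i,\qquad E_0=\mu\varepsilon+\bar\mu\bar\varepsilon .
\]
Let $\Delta$ be the set of $\alpha\in\Z^n$ such that $d\cdot\alpha=0$ and $\alpha_j\geq-1$ for all $j$. Let $\Delta_k\subseteq\Delta$ consist of the elements with exactly $k$ entries equal to $-1$. Since the weights are positive, $\Delta$ is finite and $\Delta_0=\{0\}$. We impose two conditions on the weights:
\begin{enumerate}
\item[(W1)] $\Delta_1$ has a single element $\alpha_0$.
\item[(W2)] Some linear function $\ell\colon\R^n\to\R$ is equal to $1$ on $\Delta_1\cup\Delta_2$.
\end{enumerate}
Let $h$ be the coordinate in which $\alpha_0$ has the entry $-1$, and let $m$ be the monomial $hx^{\alpha_0}$. If $\beta\in\Delta_2$ has the entry $-1$ in positions $i<j$, put $D_\beta=D_i\wedge D_j$. We consider formal bivector fields
\begin{equation}\label{eqn:sigma}
\sigma=m\,\pd_h\wedge\pd_z+\sum_{\beta\in\Delta_2}a_\beta(z)\,x^\beta D_\beta,\qquad a_\beta\in\C[[z]].
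\end{equation}
In each term, the coefficient does not depend on the two variables being differentiated. Hence $\sigma$ is divergence-free.

An \emph{invariant} of $\sigma$ is a Laurent monomial $I(a)=\prod a_\beta^{k_\beta}$ such that $\sum k_\beta\beta=0$, and such that $k_\beta\geq0$ whenever $a_\beta(0)=0$. Applying $\ell$, we see that $\sum k_\beta=0$.

\begin{definition}
The bivector field \eqref{eqn:sigma} is \emph{admissible} if (W1) and (W2) hold, if $[\sigma,\sigma]=0$, and if there is an invariant $I$ such that $I(a)\in\C[[z]]$ has nonzero derivative at $0$.
\end{definition}

If $\sigma$ is admissible, then $[\sigma,\bar\sigma]=0$ and $[E_0,\sigma]=0$. Therefore
\begin{equation}\label{eqn:Pi}
\Pi=\sigma+\bar\sigma+\pd_t\wedge E_0
\end{equation}
is a real formal Poisson structure on $V\times\R$, for which $E_0$ is the Hamiltonian vector field of $t$.

\begin{example}\label{ex:main}
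Any vector field $X$ defines a Jacobi structure with $\Lambda=0$ and $R=X$. In the coordinate $h=e^\tau$, its Poissonization is $\pd_h\wedge X$. Let $\sigma_f=\pd_h\wedge X_f$ be the Poisson structure obtained in this way from \eqref{eqn:xf}, and give $(h,u,v,w)$ the weights $(40,20,6,9)$. We claim that $\sigma_f$ is admissible.

Let $\alpha\in\Delta_1\cup\Delta_2$. Reducing the equation $d\cdot\alpha=0$ modulo $3$, we find an integer $j$ with
\[
2\alpha_h+\alpha_u=3j,\qquad 2\alpha_v+3\alpha_w=-20j.
\]
Since all entries are at least $-1$, either $j=0$ or $j=-1$. If $j=0$, the only nonzero solution is $\alpha_0=(-1,2,0,0)$. If $j=-1$, then $\alpha_h=\alpha_u=-1$, so $\alpha_v,\alpha_w\geq0$, and $\alpha$ is one of
\[
\beta_k=(-1,-1,10-3k,2k),\qquad k=0,1,2,3.
\]
Thus (W1) holds with $m=u^2$, and (W2) holds with $\ell(\alpha)=-\alpha_h$. The corresponding coefficients of $\sigma_f$ are $(a_0,a_1,a_2,a_3)=(1,1,z,f)$. The relations $\beta_0+\beta_2=2\beta_1$ and $2\beta_0+\beta_3=3\beta_1$ give the invariants
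\begin{equation}\label{eqn:IJ}
I(a)=\frac{a_0a_2}{a_1^2}=z,\qquad J(a)=\frac{a_0^2a_3}{a_1^3}=f(z),
\end{equation}
and the claim follows. The structure \eqref{eqn:Pi} associated to $\sigma_f$ is $\Pi_f$.
\end{example}

\subsection{Resonant Hamiltonians}
Consider complex Hamiltonians on $V$ whose coefficients are polynomial in $(x,\bar x)$ and smooth in $(z,\bar z)$. They carry a \emph{bidegree} $(\alpha,\alpha')\in\Z^n\times\Z^n$, where $\alpha_j$ and $\alpha_j'$ are the eigenvalues of $\ad D_j$ and $\ad\bar D_j$. Bidegrees add under the bracket. The components of an arbitrary smooth Hamiltonian are defined by expanding it in powers of $(x,\bar x)$.

In bidegree $(\alpha,\alpha')$, the operator $\ad E_0$ is multiplication by $\mu\,d\cdot\alpha+\bar\mu\,d\cdot\alpha'$. The bidegree is \emph{resonant} if this number is zero. Because $\mu$ and $\bar\mu$ are independent over $\R$, this happens only when $d\cdot\alpha=d\cdot\alpha'=0$. A Hamiltonian is \emph{resonant} if it is a sum of components of resonant bidegree.

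The bidegree of a nonzero Hamiltonian of degree $p$ has all entries at least $-1$, and at most $p$ entries equal to $-1$. An entry $-1$ forces the corresponding $\pd_{x_j}$ or $\pd_{\bar x_j}$ to appear as a factor. These remarks prove the following lemma.

\begin{lemma}\label{lemma:list}
Assume \textup{(W1)}.
\begin{enumerate}
\item The resonant bidegrees that can occur in degree $1$ are $(0,0)$, $(\alpha_0,0)$ and $(0,\alpha_0)$. The Hamiltonians of degree $1$ and bidegree $(0,0)$ are the combinations of $\pd_z,\pd_{\bar z},\theta,D_j,\bar D_j$ with coefficients depending only on $(z,\bar z)$.
\item The resonant bidegrees that can occur in degree $2$ are these three, together with $(\alpha_0,\alpha_0)$, $(\beta,0)$ and $(0,\beta)$, where $\beta\in\Delta_2$.
\item In degree $2$, the components of bidegree $(\alpha_0,0)$ and $(\beta,0)$ have the form
\begin{equation}\label{eqn:components}
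s\,m\,\pd_h\wedge Y\qquad\text{and}\qquad g_\beta D_\beta,\quad g_\beta=s\,b_\beta(z,\bar z)\,x^\beta,
\end{equation}
where $Y$ has degree $1$ and bidegree $(0,0)$.
\end{enumerate}
\end{lemma}

Since $\Delta$ is finite, we can fix an integer $N$, depending only on the weights, such that the coefficients of all resonant Hamiltonians have degree at most $N-2$ in $(x,\bar x)$.

Computations with the functions $g_\beta$ take place on the dense open set where all $x_j\neq0$. There, for any invariant $J$, we have
\begin{equation}\label{eqn:product}
J(b)=\prod b_\beta^{k_\beta}=\prod g_\beta^{k_\beta}.
\end{equation}

\section{Smooth realizations}\label{sec:smooth}
Throughout this section, $\sigma$ is admissible, $I$ is an invariant as in the definition, and $\Pi$ is given by \eqref{eqn:Pi}. We suppose that $H$ is a smooth Jacobi structure on $V\times\R$ with
\begin{equation}\label{eqn:hyp}
H=s\Pi+O(r+1),\qquad 2N+1\leq r\leq\infty .
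\end{equation}
We first split off the variable $t$ and normalize the resulting Euler vector field. We then show that the invariants depend holomorphically on one another.

\subsection{Splitting}

\begin{lemma}\label{lemma:split}
There are smooth real Hamiltonians $\pi$ and $E$ on $V$, of degrees $2$ and $1$, such that
\[
[\pi,\pi]=0,\qquad [E,\pi]=0,\qquad \pi=s(\sigma+\bar\sigma)+O(r),\qquad E=E_0+O(r).
\]
\end{lemma}
\begin{proof}
Let $K$ be the modular vector field of the Poisson structure $H$ with respect to Lebesgue measure in the coordinates $(z,x,t,\tau)$. Since $\theta$ preserves this measure, $[\theta,K]=-K$. The divergence of $\sigma$ is zero, and that of $E_0$ is $2\sum d_j\neq0$. After multiplying $K$ by a constant, we therefore have $K=s(\pd_t+O(r))$.

In particular, $K$ is transverse to $\tilde V=\{t=0\}$. Along $\tilde V$, we can uniquely write $H=\pi+K\wedge E$ with $\pi$ and $E$ tangent to $\tilde V$, and these have the stated jets. Translation in $\tau$ rescales $H$ and $K$ by the same factor, so $[\theta,\pi]=-\pi$ and $[\theta,E]=0$.

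Choose flow-box coordinates with $K=\pd_T$ and $\tilde V=\{T=0\}$. Since $K$ preserves $H$, we have $H=\pi+\pd_T\wedge E$, with $\pi$ and $E$ independent of $T$. The equation $[H,H]=0$ then says that $[\pi,\pi]=0$ and $[E,\pi]=0$.
\end{proof}

\subsection{The Euler vector field}
The vector field $E_0$ vanishes on the plane $x=0$. By the implicit function theorem, the $x$-components of $\underline E$ vanish exactly on a smooth surface $Z=\{x=\chi(z,\bar z)\}$. For a general flat perturbation of $E_0$, the $z$-component would not vanish on $Z$. The equation $[E,\pi]=0$ rules this out.

\begin{lemma}\label{lemma:zeros}
The vector field $\underline E$ vanishes on $Z$.
\end{lemma}
\begin{proof}
Let $\cP$ be the space of real Hamiltonians of degree $1$ whose coefficients are polynomials of degree at most $N$ in $(z,\bar z,x,\bar x)$. The operator $\ad E_0$ is semisimple on $\cP$, so $\cP$ is the direct sum of its kernel $\cP_0$ and its image $\cP'$. For small $\zeta\in\C$ and small $\psi=\underline\psi+g\theta\in\cP'$, define a conformal map by
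\[
\Psi(y,\tau)=\bigl(y+(\zeta,0)+\underline\psi(y),\ \tau+g(y)\bigr),\qquad y\in V.
\]
The $\cP'$-component of the $N$-jet of $\Psi^*E$ at $0$ is a smooth function of $(\zeta,\psi)$. Since $r\geq N+2$, it vanishes at $(0,0)$, and its derivative in $\psi$ there is the invertible map $\psi\mapsto[\psi,E_0]$. The implicit function theorem gives a smooth family $\Psi_\zeta$, with $\Psi_0$ the identity, such that $E^\zeta=\Psi_\zeta^*E$ has resonant $N$-jet at $0$. In particular,
\[
\underline E^\zeta(0)=e\,\pd_z+\bar e\,\pd_{\bar z}
\]
for some $e=e(\zeta)\in\C$. We will show that $e=0$.

Let $\pi^\zeta=\Psi_\zeta^*\pi$, and define $g_\beta$ and $b_\beta$ from $\pi^\zeta$ by \eqref{eqn:components}. For $\beta\in\Delta_2$, consider the component of bidegree $(\beta,0)$ of the equation $[E^\zeta,\pi^\zeta]=0$, at $z=0$. This component has degree at most $N-2$ in $x$. The nonresonant components of $E^\zeta$ are $O(N+1)$, so they do not contribute to it. The components of $E^\zeta$ of bidegree $(\alpha_0,0)$ and $(0,\alpha_0)$ would have to be paired with components of $\pi^\zeta$ of bidegree $(\beta-\alpha_0,0)$ and $(\beta,-\alpha_0)$. By (W2), neither of these is on the list in Lemma \ref{lemma:list}.

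Only the component $L$ of $E^\zeta$ of bidegree $(0,0)$ remains. It commutes with each $D_j$, so we obtain $L(g_\beta)=0$ at $z=0$. By \eqref{eqn:product},
\[
e\,\pd_zI(b)+\bar e\,\pd_{\bar z}I(b)=0\qquad\text{at }z=0.
\]
For $\zeta=0$, the function $I(b)$ has the same $1$-jet as $I(a)$. By continuity, $|\pd_zI(b)|>|\pd_{\bar z}I(b)|$ at $z=0$ for all small $\zeta$, and so $e=0$.

It follows that $\underline E$ vanishes at the point $(\zeta,0)+\underline\psi_\zeta(0)$. The constant fields $\pd_z$ and $\pd_{\bar z}$ are resonant, so the $z$-coordinate of this point is $\zeta$. It is therefore the point of $Z$ over $\zeta$.
\end{proof}

We can now apply Poincar\'e--Dulac normalization with $z$ as a parameter.

\begin{lemma}\label{lemma:normal}
There is a conformal map $\Psi=\mathrm{id}+O(r-N)$ such that $\Psi^*E-F$ vanishes to order $N+1$ along $x=0$, where $F$ is resonant and has no $\pd_z$ or $\pd_{\bar z}$ component. The coefficients of $F-E_0$ vanish to order $r-N$ along $z=0$.
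\end{lemma}
\begin{proof}
Let $\cQ\subset\cP$ consist of the elements whose coefficients do not depend on $(z,\bar z)$. Put $\cQ'=\cQ\cap\cP'$, and let $\cQ_1$ consist of the resonant elements of $\cQ$ with no $\pd_z$ or $\pd_{\bar z}$ component. Since $\Delta_0=\{0\}$, we have $\cQ=\cQ'\oplus\cQ_1\oplus\C$, where $e\in\C$ stands for $e\pd_z+\bar e\pd_{\bar z}$.

For $z\in\C$ and $\psi=\underline\psi+g\theta\in\cQ'$, define $\Psi_z\colon\C^n\times\R\to\tilde V$ by
\[
\Psi_z(x,\tau)=\bigl((z,x)+\underline\psi(x),\ \tau+g(x)\bigr).
\]
Regard elements of $\cQ_1$ as vector fields on $\C^n\times\R$, and consider the following equation for $(\psi,F,e)\in\cQ'\times\cQ_1\times\C$:
\begin{equation}\label{eqn:conj}
j^N_{x=0}\bigl(E\circ\Psi_z-d\Psi_z(F)\bigr)-e=0.
\end{equation}
At $z=0$ it has the solution $(0,E_0,0)$. The linearization there is the isomorphism $(\dot\psi,\dot F,\dot e)\mapsto[\dot\psi,E_0]-\dot F-\dot e$ onto $\cQ$. Hence there is a solution depending smoothly on $z$. At $(0,E_0,0)$, the left side of \eqref{eqn:conj} vanishes to order $r-N$ in $z$, so the solution agrees with $(0,E_0,0)$ to that order.

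Setting $x=0$ in \eqref{eqn:conj}, we find that the value of $\underline E$ at $(z,0)+\underline\psi(0)$ is $e$. This point therefore lies on $Z$, and $e=0$ by Lemma \ref{lemma:zeros}. The map $\Psi(z,x,\tau)=\Psi_z(x,\tau)$ has the required properties.
\end{proof}

Let $\pi'$ be the part of $\Psi^*\pi$ of degree less than $N$ in $(x,\bar x)$. Consider the Hamiltonians of degree $2$, modulo those that vanish to order $N$ along $x=0$. They form a free module of finite rank over the smooth functions of $(z,\bar z)$. The operator $\ad F$ is an endomorphism of this module, because $\underline F$ vanishes on $x=0$ and annihilates $z$ and $\bar z$. It commutes with $\ad E_0$ and agrees with it at $z=0$, so it is invertible on the nonresonant summand.

By Lemmas \ref{lemma:split} and \ref{lemma:normal}, $\pi'$ is in the kernel of this endomorphism, and hence is resonant. It follows that $[\pi',\pi']$ is resonant too, and so has degree at most $N-2$ in $(x,\bar x)$. It also vanishes to order $N-1$ along $x=0$, so it is zero. This proves the following.

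\begin{prop}\label{prop:resonant}
There is a smooth resonant Jacobi structure $\pi'$ on $V$ such that $\pi'=s(\sigma+\bar\sigma)+O(r-N-1)$.
\end{prop}

\subsection{The Cauchy--Riemann equation}
From now on, $Y$, $g_\beta$ and $b_\beta$ denote the data \eqref{eqn:components} of $\pi'$. By Proposition \ref{prop:resonant} and the choice of $N$,
\begin{equation}\label{eqn:close}
b_\beta=a_\beta+O(r-2N+1),
\end{equation}
and $Y(z)=1$ at $z=0$. Since $r-2N+1\geq2$, the function $I(b)$ is a local diffeomorphism of the $z$-plane.

\begin{thm}\label{thm:cr}
Assume \eqref{eqn:hyp}. For every invariant $J$, we have $\bar Y(J(b))=0$, and $J(b)$ is a holomorphic function of $I(b)$.
\end{thm}
\begin{proof}
Let $\beta\in\Delta_2$. By (W2), the only two bidegrees in Lemma \ref{lemma:list} that add up to $(\beta,\alpha_0)$ are $(\beta,0)$ and $(0,\alpha_0)$. Since $\pi'$ is real, its component of bidegree $(0,\alpha_0)$ is $s\bar m\,\pd_{\bar h}\wedge\bar Y$. So $[\pi',\pi']=0$ and \eqref{eqn:leibniz} give
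\[
0=[s\bar m\,\pd_{\bar h}\wedge\bar Y,\ g_\beta D_\beta]=\pm\, s\bar m\,\bar Y(g_\beta)\,\pd_{\bar h}\wedge D_\beta .
\]
Thus $\bar Y(g_\beta)=0$, and $\bar Y(J(b))=0$ by \eqref{eqn:product}.

Use $\zeta=I(b)$ as a complex coordinate on the $z$-plane. The projection of $\bar Y$ to this plane is a nonvanishing complex vector field that annihilates $\zeta$. It is therefore a nonvanishing multiple of $\pd_{\bar\zeta}$, and $\pd_{\bar\zeta}J(b)=0$.
\end{proof}

\subsection{The case of $\Pi_f$}
Take $\sigma=\sigma_f$ as in Example \ref{ex:main}, and $r=\infty$. By \eqref{eqn:IJ} and \eqref{eqn:close}, the Taylor series of $I(b)$ and $J(b)$ are $z$ and $f(z)$. By Theorem \ref{thm:cr}, $J(b)=\Phi(I(b))$ for a holomorphic germ $\Phi$. Hence $f$ is the Taylor series of $\Phi$, and it converges. In the other direction, if $f$ converges, then $\Pi_f$ is itself an analytic Poisson structure. We have arrived at our first main result.

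\begin{thm}\label{thm:borel}
For $f\in\C[[z]]$, let $\Pi_f$ be the formal Poisson structure \eqref{eqn:pif} on $\R^{11}$. The following are equivalent:
\begin{enumerate}
\item $\Pi_f$ is the Taylor series of a smooth Poisson structure.
\item $(\Pi_f,0)$ is the Taylor series of a smooth Jacobi structure $(\Lambda,R)$.
\item $f$ has positive radius of convergence.
\end{enumerate}
\end{thm}

On $\C^4$, with coordinates $(z,u,v,w)$, let $A=2\operatorname{Re}\bigl(\mu(20u\pd_u+6v\pd_v+9w\pd_w)\bigr)$. Then
\begin{equation}\label{eqn:relations}
[A,X_f]=40\mu X_f,\qquad [X_f,\bar X_f]=0 .
\end{equation}
So $A$, $\operatorname{Re}X_f$ and $\operatorname{Im}X_f$ span a three-dimensional solvable Lie algebra $\mathfrak g_f$ of formal vector fields on $\R^8$.

\begin{cor}\label{cor:lie}
If $f$ diverges, then no Lie algebra of germs of smooth vector fields on $\R^8$ is mapped isomorphically onto $\mathfrak g_f$ by Taylor expansion.
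\end{cor}
\begin{proof}
Such a Lie algebra would provide a real vector field $A'$ and a complex vector field $X'$ that satisfy \eqref{eqn:relations} and have Taylor series $A$ and $X_f$. Then
\[
\pd_h\wedge X'+\pd_{\bar h}\wedge\bar X'+\pd_t\wedge\bigl(A'+40\mu h\pd_h+40\bar\mu\bar h\pd_{\bar h}\bigr)
\]
would be a smooth Poisson structure with Taylor series $\Pi_f$.
\end{proof}

\begin{remark}
The structure $\Pi_f$ is fiberwise linear in $(h,\bar h,t)$, so it is dual to a formal Lie algebroid of rank $3$ over $\R^8$. By Theorem \ref{thm:borel}, this Lie algebroid has no smooth realization when $f$ diverges. In the language of \cite{mehta}, Borel's theorem fails both for degree $1$ $\N Q$-manifolds and for their symplectic and contact versions.
\end{remark}

\section{Finite jets}\label{sec:jets}
Theorem \ref{thm:cr} only requires $H$ to agree with $s\Pi$ to a finite order. To take advantage of this, we construct an admissible structure for which the Jacobi identity forces the invariants to solve Euler's equation
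\begin{equation}\label{eqn:euler}
z^2y'=y-z .
\end{equation}
The only formal solution of \eqref{eqn:euler} is the divergent series $y=\sum_{k\geq1}(k-1)!\,z^k$.

\subsection{Euler's equation}
Let $y$ be this series, and let $p=y'$. The formal vector field
\[
X=\pd_z-\pd_{u_1}-p'\,\pd_{u_2}-p'u_1\,\pd_{u_3}
\]
has the first integrals $U_1=u_1+z$, $U_2=u_2+p$ and $U_3=u_3+pu_1+y$. From these we form six more:
\begin{equation}\label{eqn:G}
\begin{gathered}
G_1=U_3-U_1U_2,\qquad G_2=U_1^2U_2-U_3+U_1,\\
G_3=U_1,\qquad G_4=U_1+1,\qquad G_5=U_3,\qquad G_6=U_3+1 .
\end{gathered}
\end{equation}
Let $\Gamma_a\subset\R^3$ be the Newton polytope of $G_a$, viewed as a polynomial in $(u_1,u_2,u_3)$ over $\C[[z]]$. In each monomial of $G_1=u_3-u_1u_2-zu_2+(y-zp)$, the exponent of $u_1$ is at most that of $u_2$. The constant term of $G_2$ vanishes by \eqref{eqn:euler}. Hence
\begin{equation}\label{eqn:missing}
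(1,0,0)\notin\Gamma_1,\qquad (0,0,0)\notin\Gamma_2 .
\end{equation}

Introduce further variables $h$ and $v_a,w_a$ for $1\leq a\leq6$. Since $X(G_a)=0$, the bivector field
\[
\sigma_0=\pd_h\wedge X+\sum_{a=1}^6G_a\,\pd_{v_a}\wedge\pd_{w_a}
\]
is a formal Poisson structure on $\C\times\C^{16}$. Write $e_h,e_{u_i},e_{v_a},e_{w_a}$ for the standard basis of $\Z^{16}$. The multidegrees of the terms of $\sigma_0$ lie in the union $S$ of the sets
\begin{align*}
S_0&=\{-e_h,\ -e_h-e_{u_1},\ -e_h-e_{u_2},\ -e_h+e_{u_1}-e_{u_3}\},\\
S_a&=\Bigl\{\textstyle\sum_i\nu_ie_{u_i}-e_{v_a}-e_{w_a}\ :\ \nu\in\Gamma_a\cap\Z^3\Bigr\},\qquad 1\leq a\leq 6.
\end{align*}
Each of these seven sets contains all the lattice points of its convex hull. For $S_0$, the reason is that it is the vertex set of a unimodular simplex.

\subsection{Homogenization}
We make $\sigma_0$ admissible by adjoining Casimir variables. The convex cone $C\subset\R^{16}$ spanned by $S$ is rational and polyhedral. It is therefore defined by finitely many inequalities $\varphi_1\geq0,\dots,\varphi_q\geq0$, where the linear forms $\varphi_j$ can be taken to have \emph{even} integer coefficients. We may assume that
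\[
\varphi_1(\alpha)=-2\Bigl(3\alpha_h+\sum_i\alpha_{u_i}+\sum_a(3\alpha_{v_a}+\alpha_{w_a})\Bigr),
\]
since this form is nonnegative on $S$. Put $\varphi=(\varphi_1,\dots,\varphi_q)$.

Adjoin variables $c_1,\dots,c_q$, and let $\sigma$ be obtained from $\sigma_0$ by multiplying the term of multidegree $\alpha$ by the monomial $c^{\varphi(\alpha)}$. For fixed $c\in(\C^\times)^q$, this is the pullback of $\sigma_0$ by the linear map $x_i\mapsto c^{\varphi(e_i)}x_i$. It follows that $[\sigma,\sigma]=0$.

Give the $c_j$ positive weights $\delta_j$ that are linearly independent over $\Q$, and give the $i$-th of the original sixteen variables the weight $-\sum_j\delta_j\varphi_j(e_i)$. We choose $\delta_1$ so large that all these weights are positive.

\begin{lemma}\label{lemma:admissible}
With these weights, $\Delta_1\cup\Delta_2=\{(\alpha,\varphi(\alpha)):\alpha\in S\}$, and $\sigma$ is admissible.
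\end{lemma}
\begin{proof}
The weight of $(\alpha,\nu)\in\Z^{16}\times\Z^q$ is $\sum\delta_j(\nu_j-\varphi_j(\alpha))$, which vanishes exactly when $\nu=\varphi(\alpha)$. In particular, each $\alpha\in S$ gives an element of $\Delta_1\cup\Delta_2$.

Conversely, let $(\alpha,\varphi(\alpha))\in\Delta_1\cup\Delta_2$. Each $\varphi_j(\alpha)$ is even and at least $-1$, so $\alpha\in C$. Write $\alpha$ as a nonnegative combination of elements of $S$. The total coefficient of $S_0$ is $\ell_0=-\alpha_h$, and that of $S_a$ is $\ell_a=-\alpha_{v_a}=-\alpha_{w_a}$. Each of these numbers is therefore $0$ or $1$. They are not all zero, since $\alpha\neq0$. If two of them were $1$, then $\alpha$ would have at least three entries equal to $-1$. So $\alpha$ is a lattice point in the convex hull of one of the seven sets, and $\alpha\in S$.

Condition (W1) now holds with $\alpha_0=(-e_h,\varphi(-e_h))$, and (W2) holds with $\ell=\ell_0+\dots+\ell_6$. Write $[1]G$ and $[u_i]G$ for the coefficients of $1$ and $u_i$ in a polynomial $G$. Then
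\begin{equation}\label{eqn:IJ2}
I=\frac{[1]G_3\cdot[u_1]G_4}{[u_1]G_3\cdot[1]G_4},\qquad
J=\frac{[1]G_5\cdot[u_3]G_6}{[u_3]G_5\cdot[1]G_6}
\end{equation}
are invariants of $\sigma$, and $I(a)=z/(1+z)$ has nonzero derivative at $0$.
\end{proof}

\subsection{The obstruction}
Let $\Pi$ be the formal Poisson structure \eqref{eqn:Pi} associated to this $\sigma$, and suppose that \eqref{eqn:hyp} holds with $r=2N+1$. Let $\pi'$ be given by Proposition \ref{prop:resonant}. We identify $S$ with $\Delta_1\cup\Delta_2$.

The components of $\pi'$ with bidegree in $S_0\times\{0\}$ add up to $s\,\pd_h\wedge X'$. Here $X'$ is the sum of $mY$ and of multiples of $\pd_{u_1}$, $\pd_{u_2}$ and $u_1\pd_{u_3}$ by functions of $(z,\bar z,c)$. The components with bidegree in $S_a\times\{0\}$ add up to $g_a\,D_{v_a}\wedge D_{w_a}$, where $g_a=\sum_{\beta\in S_a}g_\beta$. Only the bracket of these two sums contributes to the components of $[\pi',\pi']$ of bidegree $(\gamma,0)$ with $\gamma_h=\gamma_{v_a}=-1$. By \eqref{eqn:leibniz},
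\begin{equation}\label{eqn:integrals}
X'(g_a)=0,\qquad 1\leq a\leq6 .
\end{equation}

Use $\zeta=I(b)$ as a coordinate on the $z$-plane. By Theorem \ref{thm:cr}, $Y(\bar\zeta)=0$. We may therefore replace all the coefficients in \eqref{eqn:integrals} by their Taylor series in $(\zeta,\bar\zeta)$ and then set $\bar\zeta=0$. The functions $g_a$ do not involve $\bar x$, so $Y$ acts on them as
\[
\rho(\zeta)\,\pd_\zeta+\kappa(\zeta)\,s\pd_s+\sum_j\kappa_j(\zeta)D_j,\qquad\rho(0)\neq0 .
\]
Replace each coordinate $x_j$ by $x_j\exp(-\int_0^\zeta\kappa_j/\rho)$, and similarly for $s$. In the new coordinates, $Y$ acts as $\rho\,\pd_\zeta$. This formal substitution multiplies each $b_\beta$ by a series with constant term $1$, and by \eqref{eqn:product} it does not change the invariants.

Now $X'$ annihilates $s$, $c_j$, $v_a$ and $w_a$, so we can set all of these equal to $1$ in \eqref{eqn:integrals}. After dividing by $\rho$, we obtain a vector field
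\[
\tilde X=\pd_\zeta-B_1\pd_{u_1}-B_2\pd_{u_2}-B_3u_1\pd_{u_3},\qquad B_i\in\C[[\zeta]],
\]
with first integrals $\tilde G_a\in\C[[\zeta]][u_1,u_2,u_3]$. They have three properties:
\begin{enumerate}
\item The Newton polytope of $\tilde G_a$ is contained in $\Gamma_a$.
\item $\tilde G_a|_{\zeta=0}=G_a|_{z=0}$, by \eqref{eqn:close}.
\item When the expressions \eqref{eqn:IJ2} are formed from the $\tilde G_a$, the first is $\zeta$ and the second is a convergent series, by Theorem \ref{thm:cr}.
\end{enumerate}

Define $\xi,\eta,p_2,p_3\in\C[[\zeta]]$ by
\[
\xi'=B_1,\qquad p_2'=B_2,\qquad p_3'=B_3,\qquad \eta'=p_3\,\xi',
\]
with $\xi(0)=\eta(0)=0$ and $p_2(0)=p_3(0)=1$. Then
\[
\tilde U_1=u_1+\xi,\qquad \tilde U_2=u_2+p_2,\qquad \tilde U_3=u_3+p_3u_1+\eta
\]
are first integrals of $\tilde X$ with the same initial values as $U_1,U_2,U_3$. A formal first integral of $\tilde X$ is determined by its value at $\zeta=0$. By (2), the $\tilde G_a$ are therefore given by the formulas \eqref{eqn:G}, with $\tilde U_i$ in place of $U_i$.

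By (1) and \eqref{eqn:missing}, the coefficients $[u_1]\tilde G_1$ and $[1]\tilde G_2$ vanish. That is,
\[
p_3=p_2,\qquad \xi^2p_2=\eta-\xi .
\]
By (3), $\xi/(1+\xi)=\zeta$, and $\eta/(1+\eta)$ converges. So $\eta$ is a convergent series in $\xi$, with $d\eta/d\xi=p_3$, and it satisfies $\xi^2\,d\eta/d\xi=\eta-\xi$. This is impossible, since \eqref{eqn:euler} has no convergent solution. Our second main result follows, with $k=2N+1$.

\begin{thm}\label{thm:jet}
There are a formal Poisson structure $\Pi$ on a finite-dimensional real vector space and an integer $k$ such that no smooth Jacobi structure $(\Lambda,R)$ has the same $k$-jet at the origin as $(\Pi,0)$. In particular, the $k$-jet of $\Pi$ extends to a formal Poisson structure, but to no smooth or real-analytic one.
\end{thm}

\begin{remark}
Artin approximation fails for holomorphic Poisson structures as well. Suppose that one had the same $(k+1)$-jet as $\sigma+\pd_t\wedge\varepsilon$ on $V\times\C$. Splitting it along its modular vector field, as in Lemma \ref{lemma:split}, would give a holomorphic Poisson structure $\sigma'$ and a holomorphic vector field $\varepsilon'$ preserving it, with the same $k$-jets as $\sigma$ and $\varepsilon$. The real Poisson structure $\sigma'+\bar\sigma'+\pd_t\wedge(\mu\varepsilon'+\bar\mu\bar\varepsilon')$ on $V\times\R$ would then contradict Theorem \ref{thm:jet}.
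\end{remark}

\end{document}
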